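\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,esint,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\dang}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Sharp matrix weighted estimates for one-sided operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

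\begin{abstract}
We characterize the matrix weights $W$ for which the one-sided maximal operator and one-sided Calder\'on--Zygmund operators on the line are bounded on $L^p(W)$, $1<p<\infty$. The answer is a matrix form of Sawyer's condition $A_p^+$. The norms grow at most like the powers $\frac1{p-1}$ and $1+\frac1{p(p-1)}$ of the one-sided characteristic, and both exponents are optimal for matrices of size at least two. The main step is a pointwise convex body domination in which every average is taken strictly to the right of the point. We prove it by induction on the dimension of the range of the function. The weighted bounds then follow from a Carleson embedding with weights that vary with the interval, modelled on one introduced for nondoubling measures by Benito-de la Cigo\~na, Borges, D'Emilio, Pasquariello and Wagner. We give applications to commutators and to ergodic averages of matrix cocycles.
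\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns vector-valued weighted inequalities for operators that look in only one direction. A Calder\'on--Zygmund operator $T$ on $\R$ is \emph{one-sided} if its kernel satisfies
\[K(x,y)=0\quad\text{for } y<x,\]
and the maximal function adapted to such operators is $M^+f(x)=\sup_{h>0}\fint_x^{x+h}|f|$. Sawyer \cite{Saw} proved that, for $1<p<\infty$, $M^+$ is bounded on $L^p(w)$ exactly when
\[[w]_{A_p^+}:=\sup_{c\in\R,\ h>0}\Big(\fint_{c-h}^c w\Big)\Big(\fint_c^{c+h}w^{1-p'}\Big)^{p-1}<\infty .\]
Aimar, Forzani and Mart\'in-Reyes \cite{AFM} showed that the same condition governs one-sided singular integrals. The class $A_p^+$ is much larger than $A_p$. It contains every increasing weight, so its members need not be doubling and need not satisfy the usual reverse H\"older inequality.

The quantitative theory is more recent. The sharp bound for $M^+$ is due to Mart\'in-Reyes and de la Torre \cite{MT15}. Chen, Han and Lacey \cite{CHL} treated a dyadic model, formulated the one-sided $A_2$ conjecture and asked for a proof by sparse domination. Hyt\"onen and Ros\'en \cite{HR} found a sparse bound that keeps part of the one-sided structure, and Green, Petrov and Wick \cite{GPW} proved the conjecture up to a logarithm. It has now been settled by Lerner \cite{Ler26}, by a sparse method, and also in \cite{Sharp}.

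All of these weighted results are scalar. Our aim is to solve the corresponding problem for $d\times d$ matrix weights, that is, to identify the weights and to find the optimal bounds. For $d\ge2$ we know of no earlier treatment, even a qualitative one.

The natural tool is the convex body domination of Nazarov, Petermichl, Treil and Volberg \cite{NPTV}. For $f:\R\to\CC^d$ integrable on an interval $I$, write $\ang f_I=\fint_If$ and
\[\dang f_I:=\{\ang{f\psi}_I:\ \psi:I\to\CC,\ \|\psi\|_\infty\le1\}.\]
It was shown in \cite{NPTV} that $Tf(x)$ lies in a sparse sum of such bodies, over intervals that surround $x$. This loses the direction of $T$. Laukkarinen and Lorist \cite{LL} recently proved that sparse bounds imply convex body bounds, but as far as we know that principle is available only for the usual two-sided forms. Our first theorem keeps the direction. For $I=[a,a+\ell)$ put
\[I^+:=[a+3\ell,\,a+6\ell).\]
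We write $T_\varepsilon$ for the truncations of $T$ and $\D$ for any dyadic grid. The remaining terminology is in Section \ref{sec:prelim}.

\begin{atheorem}\label{thm:A}
Let $T$ be a one-sided Calder\'on--Zygmund operator, and let $f\in L^1(\R;\CC^d)$ be supported in $I_0\in\D$. There is a sparse family $\mc S\subset\D(I_0)$, with Carleson constant depending only on $d$, such that for almost every $x\in I_0$ and all $\varepsilon>0$,
\begin{equation}\label{eq:A1}
Tf(x),\ T_\varepsilon f(x)\in C\sum_{I\in\mc S}\dang f_{I^+}\1_I(x),
\end{equation}
where $C=C(d,T)$. Moreover, for almost every $x\in I_0$ and all $e\in\CC^d$,
\begin{equation}\label{eq:A2}
M^+(f\cdot e)(x)\le C\max_{I\in\mc S}\,\ang{|f\cdot e|}_{I^+}\1_I(x).
\end{equation}
\end{atheorem}

In view of \cite{Lerner26note}, we claim no novelty for $d=1$. When $d\ge2$, the mass of $f$ on $I$ may be controlled by its mass on $I^+$ in some directions and not in others, and these directions change with $I$. We treat the controlled directions one at a time, and each such step lowers the dimension of the range of $f$. Where no direction is controlled, the bodies $\dang f_{I^+}$ grow geometrically as $I$ shrinks, and no cancellation is needed.

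We turn to weights. A \emph{matrix weight} is a locally integrable function $W$ whose values are almost everywhere positive definite $d\times d$ matrices, and $\|f\|_{L^p(W)}=\|W^{1/p}f\|_{L^p}$. The weights for the Hilbert transform were characterized by Treil and Volberg \cite{TV}, Nazarov and Treil \cite{NT} and Volberg \cite{Vol}. The matrix maximal function was treated by Christ and Goldberg \cite{CG,Gol}. The two-sided bound
\[\|T\|_{L^p(W)\to L^p(W)}\lesssim[W]_{A_p}^{1+\frac1{p(p-1)}}\]
comes from \cite{NPTV,CIM}. Its sharpness was proved in \cite{DPTV,JQWX} for the Hilbert transform and in \cite{BYY} for general non-degenerate convolution operators. Benito-de la Cigo\~na, Borges, D'Emilio, Pasquariello and Wagner \cite{BBDPW} obtained the same exponent for sparse forms over an arbitrary Radon measure.

With $\|\cdot\|$ the operator norm of a matrix, define
\[[W]_{A_p^+}:=\sup_{c\in\R,\ h>0}\fint_{c-h}^c\Big(\fint_c^{c+h}\|W^{1/p}(x)W^{-1/p}(y)\|^{p'}dy\Big)^{p/p'}dx,\]
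and
\[M_W^+f(x):=\sup_{h>0}\fint_x^{x+h}|W^{1/p}(x)f(y)|\,dy,\qquad T_{\sharp,W}f(x):=\sup_{\varepsilon>0}|W^{1/p}(x)T_\varepsilon f(x)|.\]
For example, $[W]_{A_p^+}\le1$ whenever $W^{2/p}$ is nondecreasing in the order of Hermitian matrices, however its eigenvalues grow and its eigenvectors turn.

\begin{atheorem}\label{thm:B}
Let $1<p<\infty$ and let $W$ be a matrix weight. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $[W]_{A_p^+}<\infty$.
\item $M_W^+$ is bounded from $L^p(W)$ to $L^p$.
\item Every one-sided Calder\'on--Zygmund operator is bounded on $L^p(W)$.
\item Some non-degenerate one-sided Calder\'on--Zygmund operator is bounded on $L^p(W)$.
\end{enumerate}
In that case, for every one-sided Calder\'on--Zygmund operator $T$ and every compactly supported $f\in L^p(W)$,
\begin{align}
\|M_W^+f\|_{L^p}&\lesssim_{d,p}[W]_{A_p^+}^{\frac1{p-1}}\|f\|_{L^p(W)},\label{eq:B1}\\
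\|Tf\|_{L^p(W)}+\|T_{\sharp,W}f\|_{L^p}&\lesssim_{d,p,T}[W]_{A_p^+}^{1+\frac1{p(p-1)}}\|f\|_{L^p(W)}.\label{eq:B2}
\end{align}
The exponent in \eqref{eq:B1} is optimal for every $d$. The exponent in \eqref{eq:B2} is optimal for every $d\ge2$ and every non-degenerate one-sided convolution operator with a H\"older kernel.
\end{atheorem}

Thus passing from matrix $A_p$ to the larger one-sided class costs nothing in the exponent. The examples that show the optimality of \eqref{eq:B2} are those of Bu, Yang and Yuan \cite{BYY}. Theorem \ref{thm:mixed} below gives two weight versions of both estimates, with mixed characteristics.

To pass from Theorem \ref{thm:A} to Theorem \ref{thm:B} we follow the idea by which \cite{BBDPW} avoids the reverse H\"older inequality. One attaches to each interval its own scalar weight, built from a reducing operator, and proves a Carleson embedding for the whole collection. The testing condition of \cite{BBDPW} fails in our setting, already for the weight $\exp(x)$ and the intervals $[-2^k,0)$. We therefore normalize each weight on a larger set.

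\begin{atheorem}\label{thm:C}
Let $1<q<\infty$ and $\mc S\subset\D$. To each $I\in\mc S$ attach a measurable set $\widetilde I\supset I$ and a measurable function $w_I\ge0$ with $0<w_I(\widetilde I)<\infty$. Suppose that
\begin{equation}\label{eq:packing}
\sum_{J\in\mc S,\ J\subset I}w_P(\widetilde J)\le A\,w_P(\widetilde I)\quad\text{for all } I,P\in\mc S \text{ with } I\subset P.
\end{equation}
Then, for all $g\in L^q$,
\[\sum_{P\in\mc S}w_P(\widetilde P)^{1-q}\Big(\int_Pw_P^{1/q'}|g|\Big)^q\lesssim_q A\,\|g\|_{L^q}^q .\]
\end{atheorem}

When $\widetilde I=I$ and $\ang{w_I}_I=1$, condition \eqref{eq:packing} follows from the compatibility and testing conditions of \cite{BBDPW} for the coefficients $|I|$, $I\in\mc S$. We will use Theorem \ref{thm:C} with $\widetilde I$ the union of $I$ and one of its neighbors. The gap between $I$ and $I^+$ in Theorem \ref{thm:A} leaves room for this.

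We give two consequences of Theorem \ref{thm:B} whose statements do not involve matrix weights. The first characterizes two weight bounds for commutators. Sufficient conditions in terms of weighted BMO go back to Lorente and Riveros \cite{LR}.

\begin{corollary}\label{cor:comm}
Let $T$ be a non-degenerate one-sided Calder\'on--Zygmund operator, let $1<p<\infty$, let $w_1,w_2\in A_p^+$ be scalar weights, and let $b\in L^p_{\rm loc}(w_2)$. Then $[b,T]$ is bounded from $L^p(w_1)$ to $L^p(w_2)$ if and only if
\begin{equation}\label{eq:bloom}
\sup_{c\in\R,\ h>0}\fint_{c-h}^c\Big(\fint_c^{c+h}|b(x)-b(y)|^{p'}w_1(y)^{1-p'}dy\Big)^{p/p'}w_2(x)\,dx<\infty .
\end{equation}
\end{corollary}

Even for $w_1=w_2$ this admits symbols outside BMO, such as $b(x)=x$ with the weight $\exp(x)$.

The second consequence is a dominated ergodic theorem. For positive scalar cocycles it is contained in a theorem of Mart\'in-Reyes and de la Torre \cite{MT88}.

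\begin{corollary}\label{cor:erg}
Let $\tau$ be an invertible, aperiodic, measure preserving transformation of a standard $\sigma$-finite measure space $X$, and let $G:X\to GL_d(\CC)$ be measurable. Put $Uf=G\,(f\circ\tau)$ and $R_n=\frac1n\sum_{k=0}^{n-1}U^k$. If $1<p<\infty$ and $\|R_n\|\le B$ on $L^p(X;\CC^d)$ for all $n\ge1$, then
\[\big\|\sup_n|R_nf|\big\|_{L^p(X)}\lesssim_{d,p}B^{p'}\|f\|_{L^p(X;\CC^d)}.\]
\end{corollary}

\subsection{Outline of the paper}
Section \ref{sec:prelim} collects the definitions, some packing lemmas and the basic properties of one-sided matrix weights. Theorem \ref{thm:A} is proved in Section \ref{sec:dom}. Section \ref{sec:weights} contains the proofs of Theorem \ref{thm:C} and of the upper bounds in Theorem \ref{thm:B}. In Section \ref{sec:class} we prove necessity and sharpness, and then the two corollaries.

\section{Preliminaries}\label{sec:prelim}

We write $v\cdot e=\sum_jv_j\overline{e_j}$ and $w(E)=\int_Ew$, and $M$ is the uncentered Hardy--Littlewood maximal operator. The set of dyadic subintervals of $I\in\D$ is $\D(I)$, and $\widehat I$ is the parent of $I$. A maximum over the empty set is $0$. For $I=[a,a+\ell)$ and $k\in\Z$, set
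\[I\dotplus k=I+k\ell,\qquad z_I=a+3\ell,\qquad I^-=[a,z_I),\qquad I^*=I^-\cup I^+ .\]
Then $(I\dotplus3)^-=I^+$, and $J\subset I$ implies $J^*\subset I^*$. No constant below depends on the choice of the grid $\D$.

\subsection{One-sided operators}

\begin{definition}
A \emph{one-sided Calder\'on--Zygmund operator} is a bounded linear operator $T$ on $L^2(\R)$ such that $Tf(x)=\int K(x,y)f(y)\,dy$ for compactly supported $f$ and almost every $x\notin\operatorname{supp}f$. The kernel vanishes for $y<x$, satisfies $|K(x,y)|\le C_K|x-y|^{-1}$, and obeys
\[|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le\frac1{|x-y|}\,\eta\Big(\frac{|x-x'|}{|x-y|}\Big)\quad\text{for } |x-x'|\le\tfrac12|x-y|.\]
Here $\eta$ is a modulus of continuity with $\int_0^1\eta(t)\frac{dt}t<\infty$. The kernel is \emph{H\"older} if one can take $\eta(t)=Ct^\alpha$ for some $\alpha\in(0,1]$. We call $T$ \emph{non-degenerate} if there is $c_K>0$ such that, for every $r>0$, some $t\ge r$ satisfies
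\[|K(x,x+t)|\ge c_K/r\quad\text{for all } x\in\R.\]
\end{definition}

For convolution kernels this is the non-degeneracy condition used in \cite{BYY}. An example is $K(x,y)=(y-x)^{-1}\sin\log(y-x)$ for $y>x$. Operators act on vector-valued functions coordinate by coordinate. Boundedness on $L^p(W)$ means an a priori estimate for bounded, compactly supported functions.

Let $T_\varepsilon f(x)=\int_{x+\varepsilon}^\infty K(x,y)f(y)\,dy$ and $T_\sharp f=\sup_{\varepsilon>0}|T_\varepsilon f|$. We use two classical unweighted facts; see \cite[Chapter I]{Ste} and \cite[Appendix A]{HRT}. The operators $T$ and $T_\sharp$ are of weak type $(1,1)$, and for $f\in L^1$,
\begin{equation}\label{eq:cotlar}
|Tf|\le T_\sharp f+C_T|f|\quad\text{almost everywhere.}
\end{equation}

We split $T$ into the pieces
\[D_If(x):=\1_I(x)\int_{z_I}^{z_{\widehat I}}K(x,y)f(y)\,dy,\qquad I\in\D.\]
Since $z_{\widehat I}-z_I$ equals $2|I|$ or $3|I|$, we have $[z_I,z_{\widehat I})\subset I^+$. Also $z_I-x>2|I|$ for $x\in I$. Hence, for scalar $f$ and $x\in I$,
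\begin{equation}\label{eq:size}
|D_If(x)|\le\int_{I^+}|K(x,y)f(y)|\,dy\le2C_K\ang{|f|}_{I^+}.
\end{equation}

\begin{lemma}\label{lem:weak}
There is $\lambda=\lambda(T)\ge1$ with the following property. Let $F\in\D$ and let $\varphi$ be a scalar function with $\int_{F^*}|\varphi|\le9|F|$. Then the intervals $J\in\D(F)$ for which
\begin{equation}\label{eq:stop1}
\ang{|\varphi|}_{J^+}>\lambda\quad\text{or}\quad\sup_{x\in J}\Big|\sum_{J\subset I\subset F}D_I\varphi(x)\Big|>\lambda
\end{equation}
cover a set of measure at most $|F|/4$.
\end{lemma}

\begin{proof}
In the first case $M(\varphi\1_{F^*})>\lambda/2$ on $J$. For the second, let $\phi$ be the restriction of $\varphi$ to $F^*\cap(-\infty,z_{\widehat F})$. The sum in \eqref{eq:stop1} equals $\int_{z_J}^\infty K(x,y)\phi(y)\,dy$. For $x,x'\in J$ and $y\ge z_J$ we have $y-x'>2|x-x'|$. By the Dini condition, replacing $x$ with $x'$ changes the integral by at most $C_TM\phi(x')$. Thus $T_\sharp\phi+C_TM\phi>\lambda$ on all of $J$. The weak type bounds show that the union has measure $\lesssim_T|F|/\lambda$.
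\end{proof}

\subsection{Sparse families and trees}
A family $\mc S\subset\D$ is \emph{$\Lambda$-Carleson} if $\sum_{I\in\mc S,\,I\subset P}|I|\le\Lambda|P|$ for all $P\in\D$. We call it \emph{sparse} if this holds for some $\Lambda\ge1$; this agrees with the definition by disjoint major subsets \cite{LN}.

If $\mc S$ is $\Lambda$-Carleson, then $\{\widehat I:I\in\mc S\}$ is $2\Lambda$-Carleson. The family $\{I\dotplus k:I\in\mc S\}$ is $(|k|+1)\Lambda$-Carleson, because $I\dotplus k\subset P$ forces $I$ to lie in one of $|k|+1$ dyadic translates of $P$. If moreover $\mc S\subset\D(I_0)$, then almost every point lies in only finitely many intervals of $\mc S$.

The set $\dang f_I$ is compact, convex and invariant under unimodular scalars, with support function $e\mapsto\ang{|f\cdot e|}_I$. So, for finitely many intervals $I_j$, the Hahn--Banach theorem gives
\begin{equation}\label{eq:HB}
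v\in\sum_j\dang f_{I_j}\iff|v\cdot e|\le\sum_j\ang{|f\cdot e|}_{I_j}\ \text{ for all } e\in\CC^d.
\end{equation}

\begin{definition}
A \emph{tree} with top $F$ is a family $\mc T\subset\D(F)$ that contains $F$, and contains $I$ whenever $J\subset I\subset F$ for some $J\in\mc T$. Its \emph{boundary} $\partial\mc T$ consists of the $I\in\mc T$ such that a child of $I$, or some $I\dotplus k$ with $|k|\le6$, is not in $\mc T$. In particular $F\in\partial\mc T$.
\end{definition}

The next lemma is a simple form of a packing principle familiar from corona decompositions \cite{DS}.

\begin{lemma}\label{lem:tree}
\begin{enumerate}[\rm(i)]
\item The boundary of a tree is $50$-Carleson.
\item Let $\mc F$ be $2$-Carleson, and let $\mc T_F$, $F\in\mc F$, be pairwise disjoint trees with tops $F$. If each $\mc A_F\subset\mc T_F$ is $\Lambda$-Carleson, then $\bigcup_F\mc A_F$ is $3\Lambda$-Carleson.
\end{enumerate}
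\end{lemma}

\begin{proof}
(i) Let $F$ be the top of $\mc T$, and let $\mc B$ be the family of maximal intervals of $\D(F)\setminus\mc T$. An interval of $\mc T$ with a child outside $\mc T$ is the parent of a member of $\mc B$. Such intervals have total length at most $2|F|$.

Suppose now that $I\in\mc T$ and $I\dotplus k\notin\mc T$, with $|k|\le6$. Then there is $B\in\mc B\cup\{F\}$ that contains exactly one of $I$ and $I\dotplus k$. For each $B$ and each dyadic length not exceeding $|B|$, at most $12$ intervals $I$ arise in this way. Their total length is at most $24(|F|+\sum_{B\in\mc B}|B|)\le48|F|$. Hence $\sum_{I\in\partial\mc T}|I|\le50|F|$.

If $P\subset F$ contains a member of $\mc T$, then $\mc T\cap\D(P)$ is a tree with top $P$, and its boundary contains $\partial\mc T\cap\D(P)$. The same bound applied to this tree gives the Carleson condition.

(ii) Fix $P\in\D$. The tops $F\subset P$ contribute at most $\Lambda\sum_{F\subset P}|F|\le2\Lambda|P|$. A top $F\supsetneq P$ contributes only if $P\in\mc T_F$. There is at most one such $F$, and it contributes at most $\Lambda|P|$.
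\end{proof}

\subsection{Matrix weights}
Fix $1<p<\infty$ and matrix weights $W,V$. For a bounded set $E$ of positive measure there are positive definite matrices $\mc W_E$ and $\mc V_E$, the \emph{reducing operators} \cite{Gol}, such that for every matrix $A$,
\begin{equation}\label{eq:red}
\|\mc W_EA\|^p\sim_{d,p}\fint_E\|W^{1/p}A\|^p,\qquad\|\mc V_EA\|^{p'}\sim_{d,p}\fint_E\|V^{1/p'}A\|^{p'}.
\end{equation}
The same holds with a vector in place of $A$. Put
\[\Omega(E,F):=\Big(\int_E\Big(\int_F\|W^{1/p}(x)V^{1/p'}(y)\|^{p'}dy\Big)^{p/p'}dx\Big)^{1/p}.\]
Using \eqref{eq:red} twice, and $\|AB\|=\|BA\|$ for Hermitian $A$ and $B$, we get
\begin{equation}\label{eq:Omega}
\Omega(E,F)\sim_{d,p}|E|^{1/p}|F|^{1/p'}\|\mc W_E\mc V_F\|.
\end{equation}
The two weight characteristic is
\[[W,V]_{A_p^+}:=\sup_{c\in\R,\ h>0}h^{-p}\,\Omega\big((c-h,c),(c,c+h)\big)^p .\]
For $V=W^{-p'/p}$ it equals $[W]_{A_p^+}$. If $[W]_{A_p^+}<\infty$, then $W^{-p'/p}$ is locally integrable, since the inner integral is finite at some point $x$ where $W(x)$ is invertible.

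Let $M^-f(x)=\sup_{h>0}\fint_{x-h}^x|f|$. For scalar and matrix weights, respectively, define
\[[w]_{A_\infty^+}:=\sup_I\frac1{w(I)}\int_IM^-(w\1_I),\qquad[W]_{A_{p,\infty}^+}:=\sup_{e\ne0}\big[\,|W^{1/p}e|^p\big]_{A_\infty^+},\]
where $I$ runs over all bounded intervals. These quantities are at least $1$. Characteristics with a minus sign are obtained by reflecting the line. We use the scalar inequality $[w]_{A_\infty^+}\lesssim_p[w]_{A_p^+}$ from \cite{MT15}.

\begin{proposition}\label{prop:dual}
Let $[W]_{A_p^+}<\infty$ and $V=W^{-p'/p}$. Then
\[[W]_{A_{p,\infty}^+}\lesssim_p[W]_{A_p^+},\qquad[V]_{A_{p',\infty}^-}\lesssim_{d,p}[W]_{A_p^+}^{\frac1{p-1}}.\]
\end{proposition}

\begin{proof}
If $w=|W^{1/p}e|^p$, then $w(x)^{1/p}w(y)^{-1/p}\le\|W^{1/p}(x)W^{-1/p}(y)\|$. Hence $[w]_{A_p^+}\le[W]_{A_p^+}$, which gives the first bound. By \eqref{eq:Omega}, $[V]_{A_{p'}^-}^{1/p'}\sim[W]_{A_p^+}^{1/p}$. The second bound is therefore the reflection of the first, applied to $V$ and $p'$.
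\end{proof}

\section{Pointwise convex body domination for one-sided operators}\label{sec:dom}

The proof of Theorem \ref{thm:A} starts from the following dichotomy.

\begin{definition}
Let $f\in L^1(\R;\CC^d)$. An interval $I\in\D$ is \emph{steep} for $f$ if
\[\int_{I^+}|f\cdot e|\le\frac12\int_{I^-}|f\cdot e|\quad\text{for all } e\in\CC^d.\]
Otherwise it is \emph{flat}.
\end{definition}

Steep intervals produce geometric growth, while a flat interval lets us remove one dimension.

\begin{lemma}\label{lem:steep}
Let $J$ be a child of $I$. If $J\dotplus3$ and $J\dotplus6$ are steep, then $\ang{|f\cdot e|}_{I^+}\le\frac78\ang{|f\cdot e|}_{J^+}$ for all $e\in\CC^d$.
\end{lemma}

\begin{proof}
We have $I^+\subset J^+\cup(J\dotplus3)^+\cup(J\dotplus6)^+$. Also $(J\dotplus3)^-=J^+$ and $(J\dotplus6)^-=(J\dotplus3)^+$. Therefore $\int_{I^+}|f\cdot e|\le(1+\frac12+\frac14)\int_{J^+}|f\cdot e|$. Divide by $|I^+|=2|J^+|$.
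\end{proof}

\begin{lemma}\label{lem:flat}
Suppose that $f$ takes values in a subspace $Y\subset\CC^d$ and that $F$ is flat. Then
\[f=\varphi_Fv_F+f_F,\]
where $v_F\in\dang f_{F^+}$, the scalar function $\varphi_F\in L^1$ satisfies $\int_{F^*}|\varphi_F|\le9|F|$, and $f_F\in L^1$ takes values in a proper subspace of $Y$. The function $f_F$ is the image of $f$ under a fixed linear map of $\CC^d$.
\end{lemma}

\begin{proof}
Choose $e_F$ so that $\varphi_F=f\cdot e_F$ satisfies $\int_{F^-}|\varphi_F|<2\int_{F^+}|\varphi_F|$, and scale it so that $\ang{|\varphi_F|}_{F^+}=1$. Then $\int_{F^*}|\varphi_F|\le3|F^+|=9|F|$. Put
\[v_F=\ang{f\,\overline{\operatorname{sgn}\varphi_F}}_{F^+}\in\dang f_{F^+}\subset Y .\]
Then $v_F\cdot e_F=1$. So $f_F=f-(f\cdot e_F)v_F$ takes values in $Y\cap e_F^\perp$, and this subspace does not contain $v_F$.
\end{proof}

For the induction we need a statement that can be stopped at any interval. Given $\mc S\subset\D$ and $J\in\D$, write
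\[\mc S[J]:=\{I\in\mc S:I\supset J\}\cup\{J\}.\]

\begin{proposition}\label{prop:main}
For each integer $r\ge0$ there are constants $\Lambda_r\ge1$ and $C_r=C_r(T)\ge1$ with the following property. Let $f\in L^1(\R;\CC^d)$ take values in a subspace of dimension at most $r$, and let $I_0\in\D$. Then there is a $\Lambda_r$-Carleson family $\mc S\subset\D(I_0)$ such that the numbers $a_I=\ang{|f\cdot e|}_{I^+}$ satisfy
\begin{align}
\max_{J\subset I\subset I_0}a_I&\le C_r\max_{I\in\mc S[J]}a_I,\label{eq:Pa}\\
\Big|\sum_{J\subset I\subset I_0}D_If(x)\cdot e\Big|&\le C_r\sum_{I\in\mc S[J]}a_I\label{eq:Pb}
\end{align}
for all $e\in\CC^d$, $J\in\D(I_0)$ and $x\in J$. Moreover, for almost every $x\in I_0$ and all $e\in\CC^d$,
\begin{equation}\label{eq:Pc}
|f(x)\cdot e|\le C_r\max_{I\in\mc S}a_I\1_I(x).
\end{equation}
\end{proposition}

\begin{proof}
For $r=0$ take $\mc S=\emptyset$ and $\Lambda_0=C_0=1$. Let $r\ge1$, and assume the proposition for $r-1$.

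\smallskip
\emph{Step 1: the tree below a flat interval.}
Let $F\in\D(I_0)$ be flat for $f$, and decompose $f$ by Lemma \ref{lem:flat}. The induction hypothesis, applied to $f_F$ and $F$, gives a $\Lambda_{r-1}$-Carleson family $\mc S_F\subset\D(F)$. Let $\mc B(F)$ consist of the maximal $J\in\D(F)$ that satisfy \eqref{eq:stop1} with $\varphi=\varphi_F$, or satisfy
\begin{equation}\label{eq:stop2}
\#\{I\in\mc S_F:I\supset J\}>4\Lambda_{r-1}.
\end{equation}
Condition \eqref{eq:stop1} is the usual stopping rule of \cite{Lac,Ler16}. Condition \eqref{eq:stop2} limits the number of errors made when we return from $f_F$ to $f$. By Lemma \ref{lem:weak}, and Chebyshev's inequality for $\sum_{I\in\mc S_F}\1_I$,
\begin{equation}\label{eq:half}
\sum_{B\in\mc B(F)}|B|\le\tfrac12|F|.
\end{equation}
The intervals of $\D(F)$ that are not contained in a member of $\mc B(F)$ therefore form a tree $\mc T_F$ with top $F$.

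Write $a_I^F=\ang{|f_F\cdot e|}_{I^+}$. Since $|v_F\cdot e|\le a_F$, and since \eqref{eq:stop1} fails on $\mc T_F$,
\begin{equation}\label{eq:compare}
|a_I-a_I^F|\le\lambda a_F\quad\text{for all } I\in\mc T_F .
\end{equation}

\smallskip
\emph{Step 2: the sparse family.}
Let $\mc F_1$ be the family of maximal flat intervals in $\D(I_0)$. Given $\mc F_n$, let $\mc F_{n+1}$ consist of the maximal flat intervals contained in a member of $\bigcup_{F\in\mc F_n}\mc B(F)$. Put $\mc F=\bigcup_n\mc F_n$. The sets $F\setminus\bigcup\mc B(F)$, $F\in\mc F$, are pairwise disjoint, so $\mc F$ is $2$-Carleson by \eqref{eq:half}.

The trees $\mc T_F$, $F\in\mc F$, are pairwise disjoint. Every flat $I\in\D(I_0)$ belongs to $\mc T_F$ for the smallest $F\in\mc F$ containing it. Hence all intervals of
\[\mc R:=\D(I_0)\setminus\bigcup_{F\in\mc F}\mc T_F\]
are steep. Let $\mc E$ be the set of $I\in\mc R$ that have a child $J$ for which one of $J$, $J\dotplus3$, $J\dotplus6$ is not in $\mc R$. By Lemma \ref{lem:steep},
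\begin{equation}\label{eq:growth}
I\in\mc R\setminus\mc E,\ J\text{ a child of } I\quad\Longrightarrow\quad J\in\mc R\ \text{ and }\ a_I\le\tfrac78a_J .
\end{equation}
Define
\[\mc G:=\bigcup_{F\in\mc F}\partial\mc T_F,\qquad\mc S:=\mc E\cup\mc G\cup\bigcup_{F\in\mc F}(\mc S_F\cap\mc T_F).\]
None of these families depends on $e$. By Lemma \ref{lem:tree}, $\mc G$ is $150$-Carleson and the last union is $3\Lambda_{r-1}$-Carleson.

To treat $\mc E$, take $I\in\mc E$ and a child $J$ as in its definition. If $J\notin\mc R$, then $J$ lies in a tree $\mc T_F$ that does not contain its parent, so $J=F\in\mc G$. Otherwise $J\in\mc R$ and $J\dotplus k\notin\mc R$ for some $k\in\{3,6\}$. If $J\dotplus k\not\subset I_0$, then $J\in\partial\D(I_0)$. If instead $J\dotplus k\in\mc T_F$, then $J\dotplus k\in\partial\mc T_F$, because $J\notin\mc T_F$. So every member of $\mc E$ is the parent of an interval in
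\[\partial\D(I_0)\cup\{J:\ J\dotplus k\in\mc G\text{ for some } k\in\{0,3,6\}\}.\]
Thus $\mc E$ is Carleson with an absolute constant, and $\mc S$ is $\Lambda_r$-Carleson with $\Lambda_r=3\Lambda_{r-1}+C$.

\smallskip
\emph{Step 3: proof of \eqref{eq:Pa} and \eqref{eq:Pb}.}
Fix $e$, $J$ and $x\in J$, and let $\mc K=\{I:J\subset I\subset I_0\}$. We split this chain among $\mc R$ and the trees.

Starting from $I\in\mc K\cap\mc R$, move down $\mc K$ until the first interval $I'\in\mc E\cup\{J\}$ is reached. If this takes $n\ge0$ steps, then $a_I\le(7/8)^na_{I'}$ by \eqref{eq:growth}. We have $I'\in\mc S[J]$, and the pair $(I',n)$ determines $I$. Together with \eqref{eq:size}, this gives
\begin{equation}\label{eq:Rpart}
\max_{I\in\mc K\cap\mc R}a_I\le\max_{I\in\mc S[J]}a_I,\qquad\sum_{I\in\mc K\cap\mc R}|D_If(x)\cdot e|\le16C_K\sum_{I\in\mc S[J]}a_I .
\end{equation}

Now let $F\in\mc F$ be such that $\mc T_F$ meets $\mc K$. Then $\mc K\cap\mc T_F=\{I:J_F\subset I\subset F\}$ for some $J_F\in\mc T_F$. Either $J_F=J$, or $J_F$ has a child outside $\mc T_F$ and so belongs to $\mc G$. Also $F\in\mc G$, and \eqref{eq:stop2} fails for $J_F$. Consequently
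\begin{equation}\label{eq:incl}
\mc S_F[J_F]\cup\{F\}\subset\mc S[J]\cap\mc T_F,\qquad\#\mc S_F[J_F]\le4\Lambda_{r-1}+1 .
\end{equation}
By \eqref{eq:compare}, and \eqref{eq:Pa} for $f_F$,
\[\max_{I\in\mc K\cap\mc T_F}a_I\le\lambda a_F+C_{r-1}\max_{I\in\mc S_F[J_F]}(a_I+\lambda a_F)\le3\lambda C_{r-1}\max_{I\in\mc S[J]}a_I .\]
With \eqref{eq:Rpart} this proves \eqref{eq:Pa}.

Next we use $f=\varphi_Fv_F+f_F$, the failure of \eqref{eq:stop1} for $J_F$, and \eqref{eq:Pb} for $f_F$. We obtain
\begin{align*}
\Big|\sum_{I\in\mc K\cap\mc T_F}D_If(x)\cdot e\Big|
&\le\lambda|v_F\cdot e|+C_{r-1}\sum_{I\in\mc S_F[J_F]}a_I^F\\
&\le\lambda\big(1+(4\Lambda_{r-1}+1)C_{r-1}\big)a_F+C_{r-1}\sum_{I\in\mc S_F[J_F]}a_I\\
&\lesssim_{r,T}\sum_{I\in\mc S[J]\cap\mc T_F}a_I ,
\end{align*}
where the last two lines use \eqref{eq:compare} and \eqref{eq:incl}. The trees are disjoint, so summing over $F$ and adding \eqref{eq:Rpart} proves \eqref{eq:Pb}.

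\smallskip
\emph{Step 4: proof of \eqref{eq:Pc}.}
Almost every $x\in I_0$ is a Lebesgue point of $f$, lies in only finitely many members of $\mc S$, and satisfies \eqref{eq:Pc} for every pair $(f_F,\mc S_F)$ with $x\in F\in\mc F$. Fix such an $x$. For every $e$, as $I$ shrinks to $x$ we have $a_I\to|f(x)\cdot e|$ and $a_I^F\to|f_F(x)\cdot e|$. Choose $J\in\D(I_0)$ that contains $x$ and is strictly smaller than every member of $\mc S$ containing $x$.

If $J\in\mc R$, then \eqref{eq:growth} applies to every $I$ with $x\in I\subset J$. In the limit, $|f(x)\cdot e|\le\frac78|f(x)\cdot e|$, so $f(x)\cdot e=0$.

If $J\in\mc T_F$, then all $I$ with $x\in I\subset F$ belong to $\mc T_F$, because none of those inside $J$ is in $\partial\mc T_F$. In particular, every member of $\mc S_F$ containing $x$ is in $\mc S$. By \eqref{eq:compare}, and \eqref{eq:Pc} for $f_F$,
\[|f(x)\cdot e|\le\lambda a_F+C_{r-1}\max_{I\in\mc S_F}(a_I+\lambda a_F)\1_I(x)\le3\lambda C_{r-1}\max_{I\in\mc S}a_I\1_I(x).\]
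This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Apply Proposition \ref{prop:main} with $r=d$. Let $x\in I_0$ be a Lebesgue point of $f$ that satisfies \eqref{eq:Pc} and lies in only finitely many members of $\mc S$. Letting $J$ shrink to $x$ in \eqref{eq:Pa} and using \eqref{eq:Pc}, we find that for every $e$,
\begin{equation}\label{eq:allJ}
\sup_{x\in J\subset I_0}a_J\le C_d^2\max_{I\in\mc S}a_I\1_I(x).
\end{equation}

The intervals $[z_J,z_{\widehat J})\subset J^+$, with $x\in J\subset I_0$, partition $(x,z_{\widehat{I_0}})$, and $f$ vanishes to the right of this set. If one of them meets $(x,x+h)$, then $|J|<h/2$. Hence $\int_x^{x+h}|f\cdot e|\le3h\sup_Ja_J$, and \eqref{eq:A2} follows from \eqref{eq:allJ}.

Let $\varepsilon>0$. Either $T_\varepsilon f(x)=0$, or $x+\varepsilon\in[z_J,z_{\widehat J})$ for one of these $J$. In the second case, \eqref{eq:size}, \eqref{eq:Pb} and \eqref{eq:allJ} give
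\[|T_\varepsilon f(x)\cdot e|\le\Big|\sum_{J\subset I\subset I_0}D_If(x)\cdot e\Big|+2C_Ka_J\le C\sum_{I\in\mc S}a_I\1_I(x).\]
By \eqref{eq:cotlar} and \eqref{eq:Pc}, a bound of the same form holds for $|Tf(x)\cdot e|$, for almost every $x$ and all $e$ in a countable dense set. Both sides are continuous in $e$, so it holds for all $e$. Now \eqref{eq:HB} yields \eqref{eq:A1}.
\end{proof}

Taking $T=0$ shows that \eqref{eq:A2}, when it is needed alone, holds with a constant depending only on $d$.

\section{Matrix weighted estimates}\label{sec:weights}

We begin with the embedding. The proof in \cite{BBDPW} expands a power of a sum over nested cubes. For condition \eqref{eq:packing}, a John--Nirenberg type iteration along generations is more convenient. Decay along generations was also used in place of a reverse H\"older inequality by Limani and Pott \cite{LP}.

\begin{proof}[Proof of Theorem \ref{thm:C}]
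Condition \eqref{eq:packing} passes to subfamilies, so we may assume that $\mc S$ is finite and nonempty. Then $A\ge1$. Put $\theta=1/(2A)$, and for $P\in\mc S$ let
\[N_P(x)=\#\{J\in\mc S:x\in J\subsetneq P\}.\]
We claim that
\begin{equation}\label{eq:exp}
\int_P\exp(\theta N_P)\,w_P\le2w_P(\widetilde P).
\end{equation}

Let $\mc G_0=\{P\}$, and let $\mc G_{n+1}$ consist of the maximal members of $\mc S$ strictly contained in a member of $\mc G_n$. Put $m_n=\sum_{J\in\mc G_n}w_P(\widetilde J)$. Then $w_P(P\cap\{N_P\ge n\})\le m_n$. Summing \eqref{eq:packing} over $I\in\mc G_k$ gives $\sum_{n\ge k}m_n\le Am_k$. Since
\[\exp(\theta n)\le1+\theta\sum_{k=1}^n\exp(\theta k),\]
the finite sum $Z=\sum_{n\ge0}\exp(\theta n)m_n$ satisfies
\[Z\le\sum_{n\ge0}m_n+\theta\sum_{k\ge1}\exp(\theta k)\sum_{n\ge k}m_n\le Am_0+\tfrac12Z .\]
So $Z\le2Am_0$. The same elementary inequality bounds the left side of \eqref{eq:exp} by $m_0+\theta Z\le2m_0$, which proves the claim.

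By H\"older's inequality and \eqref{eq:exp},
\[w_P(\widetilde P)^{1-q}\Big(\int_Pw_P^{1/q'}|g|\Big)^q\le2^{q-1}\int_P|g|^q\exp\big(-\theta(q-1)N_P\big).\]
For fixed $x$, the integers $N_P(x)$ with $x\in P\in\mc S$ are distinct. Summing over $P$ therefore gives at most
\[2^{q-1}\|g\|_{L^q}^q\sum_{n\ge0}\exp(-\theta(q-1)n)\le2^{q-1}\Big(1+\frac{2A}{q-1}\Big)\|g\|_{L^q}^q .\qedhere\]
\end{proof}

For $I\in\D$, write $I^{\rm r}=I\cup(I\dotplus1)$ and $I^{\rm l}=(I\dotplus(-1))\cup I$. The next lemma is the one-sided counterpart of the estimate for sparse square functions in \cite[Section 4]{BBDPW}.

\begin{lemma}\label{lem:square}
Let $W,V$ be matrix weights, and let $\mc S$ be $\Lambda$-Carleson with $\Lambda\ge1$. For scalar functions $g\ge0$,
\begin{align}
\sum_{I\in\mc S}\big\langle\|W^{1/p}\mc W_{I^{\rm r}}^{-1}\|\,g\big\rangle_I^{p'}|I|&\lesssim_{d,p}\Lambda[W]_{A_{p,\infty}^+}\|g\|_{L^{p'}}^{p'},\label{eq:sqW}\\
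\sum_{I\in\mc S}\big\langle\|V^{1/p'}\mc V_{I^{\rm l}}^{-1}\|\,g\big\rangle_I^{p}|I|&\lesssim_{d,p}\Lambda[V]_{A_{p',\infty}^-}\|g\|_{L^{p}}^{p}.\label{eq:sqV}
\end{align}
\end{lemma}

\begin{proof}
By reflection it is enough to prove \eqref{eq:sqW}. We first show that, for a scalar weight $w$ and $I\in\D$,
\begin{equation}\label{eq:scalarpack}
\sum_{J\in\mc S,\ J\subset I}w(J^{\rm r})\le10\Lambda[w]_{A_\infty^+}w(I^{\rm r}).
\end{equation}
Let $\Phi=M^-(w\1_{I^{\rm r}})$. If $J\subsetneq I$, then both $J^{\rm r}$ and $J\dotplus2$ are contained in $I^{\rm r}$, and
\[w(J^{\rm r})\le3|J|\inf_{J\dotplus2}\Phi .\]
The intervals $J\dotplus2$ form a $3\Lambda$-Carleson family. Those on which $\inf\Phi>t$ therefore have total length at most $3\Lambda|I^{\rm r}\cap\{\Phi>t\}|$. Integrating in $t$, we get
\[\sum_{J\in\mc S,\ J\subsetneq I}w(J^{\rm r})\le9\Lambda\int_{I^{\rm r}}\Phi\le9\Lambda[w]_{A_\infty^+}w(I^{\rm r}).\]
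Adding the term $J=I$ proves \eqref{eq:scalarpack}.

Now take $\widetilde I=I^{\rm r}$ and $w_I=\|W^{1/p}\mc W_{I^{\rm r}}^{-1}\|^p$. By \eqref{eq:red}, $w_I(\widetilde I)\sim|I|$. If $e_1,\dots,e_d$ is an orthonormal basis, then
\[w_P\sim_{d,p}\sum_{j=1}^d|W^{1/p}\mc W_{P^{\rm r}}^{-1}e_j|^p,\]
and each summand has $A_\infty^+$ characteristic at most $[W]_{A_{p,\infty}^+}$. By \eqref{eq:scalarpack}, condition \eqref{eq:packing} holds with $A\lesssim\Lambda[W]_{A_{p,\infty}^+}$. Theorem \ref{thm:C} with $q=p'$ gives \eqref{eq:sqW}.
\end{proof}

\begin{theorem}\label{thm:mixed}
Let $1<p<\infty$, let $W,V$ be matrix weights, and let $T$ be a one-sided Calder\'on--Zygmund operator. If $\phi\in L^p(\R;\CC^d)$ has compact support and $f=V^{1/p'}\phi$, then
\begin{align*}
\|M_W^+f\|_{L^p}&\lesssim_{d,p}[W,V]_{A_p^+}^{1/p}[V]_{A_{p',\infty}^-}^{1/p}\|\phi\|_{L^p},\\
\|Tf\|_{L^p(W)}+\|T_{\sharp,W}f\|_{L^p}&\lesssim_{d,p,T}[W]_{A_{p,\infty}^+}^{1/p'}[W,V]_{A_p^+}^{1/p}[V]_{A_{p',\infty}^-}^{1/p}\|\phi\|_{L^p}.
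\end{align*}
\end{theorem}

\begin{proof}
By H\"older's inequality, $f\in L^1$. It suffices to estimate the norms over an arbitrary interval $I_0\supset\operatorname{supp}f$, with constants independent of $I_0$. Choose a grid containing $I_0$, let $\mc S$ be given by Theorem \ref{thm:A}, and put
\[u_I(x)=\1_I(x)\fint_{I^+}|W^{1/p}(x)f(y)|\,dy .\]
Apply $W^{1/p}(x)$ to \eqref{eq:A1}, and use \eqref{eq:A2} with $e=W^{1/p}(x)e_j$ for $j=1,\dots,d$. Almost everywhere on $I_0$ this gives
\begin{equation}\label{eq:pointwise}
|W^{1/p}Tf|+T_{\sharp,W}f\lesssim\sum_{I\in\mc S}u_I,\qquad M_W^+f\lesssim\max_{I\in\mc S}u_I .
\end{equation}

Let $I=[a,a+\ell)$. The interval $I^+$ is the union of $J=I\dotplus k$ for $k=3,4,5$. With $c=a+2\ell$, we have $I^{\rm r}=[c-2\ell,c)$ and $J^{\rm l}\subset[c,c+4\ell)$. So the two enlarged intervals are still in the correct order, and \eqref{eq:Omega} gives
\[\|\mc W_{I^{\rm r}}\mc V_{J^{\rm l}}\|\lesssim[W,V]_{A_p^+}^{1/p}.\]
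For $y\in J$ we factor
\[W^{1/p}(x)f(y)=\big(W^{1/p}(x)\mc W_{I^{\rm r}}^{-1}\big)\big(\mc W_{I^{\rm r}}\mc V_{J^{\rm l}}\big)\big(\mc V_{J^{\rm l}}^{-1}V^{1/p'}(y)\big)\phi(y).\]
It follows that
\begin{equation}\label{eq:uI}
u_I\lesssim[W,V]_{A_p^+}^{1/p}\,\beta_I\,\|W^{1/p}\mc W_{I^{\rm r}}^{-1}\|\,\1_I,\qquad
\beta_I:=\sum_{k=3}^5\big\langle\|V^{1/p'}\mc V_{(I\dotplus k)^{\rm l}}^{-1}\|\,|\phi|\big\rangle_{I\dotplus k}.
\end{equation}
The three translated families are Carleson, so \eqref{eq:sqV} gives
\begin{equation}\label{eq:beta}
\sum_{I\in\mc S}\beta_I^p|I|\lesssim[V]_{A_{p',\infty}^-}\|\phi\|_{L^p}^p .
\end{equation}

By \eqref{eq:uI} and \eqref{eq:red},
\[\big\|\max_Iu_I\big\|_{L^p}^p\le\sum_I\|u_I\|_{L^p}^p\lesssim[W,V]_{A_p^+}\sum_I\beta_I^p|I|.\]
With \eqref{eq:pointwise} and \eqref{eq:beta}, this proves the first estimate. For the second, let $g\ge0$ belong to $L^{p'}$. By \eqref{eq:uI} and H\"older's inequality,
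\[\int g\sum_Iu_I\lesssim[W,V]_{A_p^+}^{1/p}\Big(\sum_I\beta_I^p|I|\Big)^{1/p}\Big(\sum_I\big\langle\|W^{1/p}\mc W_{I^{\rm r}}^{-1}\|\,g\big\rangle_I^{p'}|I|\Big)^{1/p'}.\]
We conclude by \eqref{eq:beta}, \eqref{eq:sqW} and duality.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:B}]
Assume (i). Apply Theorem \ref{thm:mixed} with $V=W^{-p'/p}$ and $\phi=W^{1/p}f$, and then Proposition \ref{prop:dual}. The resulting powers of $[W]_{A_p^+}$ are
\[\frac1p+\frac1{p(p-1)}=\frac1{p-1}\qquad\text{and}\qquad\frac1{p'}+\frac1p+\frac1{p(p-1)}=1+\frac1{p(p-1)}.\]
This proves \eqref{eq:B1} and \eqref{eq:B2}. In particular, (i) implies (ii) and (iii).
\end{proof}

\section{The one-sided weight class}\label{sec:class}

\subsection{Necessity of the weight condition and sharpness}
In this subsection $W$ is an arbitrary matrix weight and $\omega(x,y)=\|W^{1/p}(x)W^{-1/p}(y)\|$. The quantity $\Omega$ is formed with $V=W^{-p'/p}$, so it is a mixed norm of $\omega$. We do not assume that $V$ is locally integrable.

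\begin{lemma}\label{lem:Omega}
Let $E,F,L$ be bounded sets of positive measure.
\begin{enumerate}[\rm(i)]
\item If $|k|\le1$, the operator $f\mapsto\1_E\int_Fk(\cdot,y)f(y)\,dy$ has norm at most $\Omega(E,F)$ on $L^p(W)$.
\item If $k=1$, its norm is at least $c_0\,\Omega(E,F)$, where $c_0=c_0(d,p)>0$.
\item $|L|\,\Omega(E,F)\le\Omega(E,L)\,\Omega(L,F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is H\"older's inequality.

In (ii) we may assume, by monotone convergence, that $V$ is bounded on $F$. Consider the closure of the set of vectors $\int_FV^{1/p'}\phi$, with $\phi$ bounded and $\|\phi\|_{L^p}\le1$. This convex set has support function $\|V^{1/p'}e\|_{L^{p'}(F)}\sim|F|^{1/p'}|\mc V_Fe|$. It therefore contains the image of a ball of radius $\sim|F|^{1/p'}$ under $\mc V_F$. So the norm is $\gtrsim|E|^{1/p}|F|^{1/p'}\|\mc W_E\mc V_F\|$, and \eqref{eq:Omega} applies.

For (iii), average the inequality $\omega(x,y)\le\omega(x,z)\omega(z,y)$ over $z\in L$. The inequalities of Minkowski and H\"older give
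\[|L|\,\|\omega(x,\cdot)\|_{L^{p'}(F)}\le\|\omega(x,\cdot)\|_{L^{p'}(L)}\,\Omega(L,F).\]
Now take the norm in $L^p(E)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:B}]
For $x\in(c-h,c)$ we have $|W^{1/p}(x)\int_c^{c+h}f|\le2hM_W^+f(x)$. So (ii) implies (i), by Lemma \ref{lem:Omega}(ii). Since non-degenerate operators exist, (iii) implies (iv).

Assume (iv), and let $B$ be the norm of $T$ on $L^p(W)$. We first test $T$ where its kernel is almost constant, following the two-sided argument of Goldberg \cite{Gol}. Given $r>0$, choose $t$ as in the definition of non-degeneracy. The size condition gives $r\le t\le\kappa r$, with $\kappa=C_K/c_K$. Let $0<\delta\le1/10$, and let $I,J$ be intervals of length $\ell=\delta r$ whose centers satisfy $|c_J-c_I-t|\le\ell$. On $I\times J$,
\[|K(x,y)-K(c_I,c_I+t)|\le3\eta(3\delta)/r .\]
Put $J_N=\{y\in J:\|V(y)\|\le N\}$, so that $\Omega(I,J_N)<\infty$. Parts (i) and (ii) of Lemma \ref{lem:Omega} yield
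\[\frac{c_0c_K}r\,\Omega(I,J_N)\le B+\frac{3\eta(3\delta)}r\,\Omega(I,J_N).\]
Fix $\delta$ with $6\eta(3\delta)\le c_0c_K$ and let $N\to\infty$. We get
\begin{equation}\label{eq:onestep}
\Omega(I,J)\le B'\ell,\qquad B':=\max\Big\{1,\frac{2B}{c_0c_K\delta}\Big\}.
\end{equation}

Next let $I,J$ have length $\ell$, and suppose that $s=c_J-c_I\ge t^2/\ell$. Put $n=\lceil s/t\rceil$. Then $|s/n-t|\le t/n\le\ell$. We join $I$ to $J$ by $n$ equal translations and apply \eqref{eq:onestep} to each of them. Lemma \ref{lem:Omega}(iii) gives
\begin{equation}\label{eq:chain}
\Omega(I,J)\le(B')^n\ell .
\end{equation}

It remains to close the gap between the intervals. Given $c\in\R$ and $h>0$, choose $r=\delta h/(2\kappa^2)$, so that $t^2/\ell\le h/2$. The set
\[\Delta_h=\{(x,y)\in(c-h,c)\times(c,c+h):\ y-x\ge h/2\}\]
can be covered by a bounded number of squares of side $\ell$ with centers in $\Delta_h$. Estimate \eqref{eq:chain} applies to each square, with $n\le1+4\kappa^2/\delta$. Hence the $L^p_xL^{p'}_y$ norm of $\omega\1_{\Delta_h}$ is at most $Ch$, with $C$ independent of $c$ and $h$. The sets $\Delta_{2^{-j}h}$, $j\ge0$, cover $(c-h,c)\times(c,c+h)$. Therefore $\Omega((c-h,c),(c,c+h))\le2Ch$, which is (i).

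We finish with sharpness. For \eqref{eq:B1}, take the usual power weight $W=|x|^{(1-\varepsilon)(p-1)}\mathrm{Id}$ and the function $f=|x|^{\varepsilon-1}\1_{(-1,0)}e_1$. Then $[W]_{A_p^+}\lesssim\varepsilon^{1-p}$ and $M_W^+f\ge\varepsilon^{-1}|W^{1/p}f|$.

For \eqref{eq:B2} we use \cite[Theorem 1.1]{BYY}, which on the line reads as follows. Let $T$ be a convolution Calder\'on--Zygmund operator with a H\"older kernel $k$. Suppose that there is $c>0$ such that, for every $r>0$, the odd part of $k$ has modulus at least $c/r$ at some point $x$ with $|x|\ge r$. Then, for $d\ge2$ and $Q\ge1$,
\[\sup_{[W]_{A_p}\le Q}\|T\|_{L^p(W)\to L^p(W)}\gtrsim Q^{1+\frac1{p(p-1)}}.\]
Here $[W]_{A_p}$ is defined like $[W]_{A_p^+}$, with both averages taken over the same interval. If $k$ is supported on a half-line, its odd part equals $k/2$ there, so the hypothesis holds whenever $T$ is non-degenerate. Since $[W]_{A_p^+}\le2^p[W]_{A_p}$, the exponent in \eqref{eq:B2} cannot be lowered.
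\end{proof}

\subsection{Two weight estimates for commutators}
We encode the symbol in a $2\times2$ weight. This device comes from \cite{GPTV} and was developed for two-sided commutators in \cite{IPT}.

\begin{proof}[Proof of Corollary \ref{cor:comm}]
Let
\[\Psi=\begin{pmatrix}w_1^{1/p}&0\\ w_2^{1/p}b&w_2^{1/p}\end{pmatrix},\qquad W=(\Psi^*\Psi)^{p/2}.\]
Then $W$ is a matrix weight, and $\|W^{1/p}(x)W^{-1/p}(y)\|=\|\Psi(x)\Psi(y)^{-1}\|$. The matrix $\Psi(x)\Psi(y)^{-1}$ is lower triangular. Its diagonal entries are $w_j(x)^{1/p}w_j(y)^{-1/p}$, $j=1,2$, and its remaining entry is $w_2(x)^{1/p}(b(x)-b(y))w_1(y)^{-1/p}$. So $[W]_{A_p^+}<\infty$ if and only if \eqref{eq:bloom} holds.

For $f=(f_1,f_2)$ we have
\[\|f\|_{L^p(W)}\sim\|f_1\|_{L^p(w_1)}+\|bf_1+f_2\|_{L^p(w_2)},\qquad bTf_1+Tf_2=[b,T]f_1+T(bf_1+f_2).\]
If \eqref{eq:bloom} holds, we apply \eqref{eq:B2} to $f=(f_1,-bf_1)$ and obtain the commutator bound. Conversely, suppose that the commutator is bounded. Since $T$ is bounded on $L^p(w_1)$ and on $L^p(w_2)$, the two formulas show that $T$ is bounded on $L^p(W)$. Theorem \ref{thm:B} then gives $[W]_{A_p^+}<\infty$.
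\end{proof}

\subsection{Ergodic averages}
We apply \eqref{eq:B1} along each orbit and use Calder\'on's transference argument \cite{Cal}.

\begin{proof}[Proof of Corollary \ref{cor:erg}]
Note that $B\ge1$, because $R_1$ is the identity. For $k\in\Z$, define invertible matrices $G_k(\xi)$ by $U^kf(\xi)=G_k(\xi)f(\tau^k\xi)$. For $\xi\in X$, let $W_\xi$ and $f_\xi$ be the step functions determined on $[k,k+1)$ by
\[|W_\xi^{1/p}e|=|G_k(\xi)^{-1}e|,\qquad f_\xi=U^kf(\xi).\]
Then $|W_\xi^{1/p}(k)f_\xi(k)|=|f(\tau^k\xi)|$, and
\begin{equation}\label{eq:orbit}
|R_nf(\tau^i\xi)|=\Big|W_\xi^{1/p}(i)\fint_i^{i+n}f_\xi\Big|,\qquad i\in\Z.
\end{equation}

We claim that $[W_\xi]_{A_p^+}\lesssim B^p$ for almost every $\xi$. Fix $n$. Since $\tau$ is aperiodic and $X$ is standard, $X$ is, up to a null set, a countable union of sets $E$ for which the sets $\tau^kE$, $-n\le k<2n$, are pairwise disjoint. Given $E'\subset E$ and vectors $g_0,\dots,g_{n-1}$, put $f(\tau^k\xi)=G_k(\xi)^{-1}g_k$ for $\xi\in E'$ and $0\le k<n$, and put $f=0$ elsewhere. By \eqref{eq:orbit} and the bound for $R_{2n}$,
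\[\int_{E'}\sum_{i=-n}^{-1}\Big|W_\xi^{1/p}(i)\sum_{k=0}^{n-1}g_k\Big|^pd\xi\le(2nB)^p\int_{E'}\sum_{k=0}^{n-1}|W_\xi^{1/p}(k)g_k|^p\,d\xi .\]
Let $E'$ vary, and let the $g_k$ run over a countable dense set. We find that, for almost every $\xi$, the operator $g\mapsto\1_{[-n,0)}\int_0^ng$ has norm at most $2nB$ on $L^p(W_\xi)$. We apply Lemma \ref{lem:Omega}(ii) at every point of the orbit. For almost every $\xi$, the weight $W_\xi$ then satisfies
\begin{equation}\label{eq:integer}
\Omega\big([m-n,m),[m,m+n)\big)\lesssim Bn\quad\text{for all } m\in\Z,\ n\ge1.
\end{equation}

Let $c\in[m,m+1)$. If $x<c<y$, then either $m$ or $m+1$ separates $x$ from $y$, or both points lie in $[m,m+1)$ and $\omega(x,y)=1$. So \eqref{eq:integer} gives $\Omega((c-h,c),(c,c+h))\lesssim Bh$ for $h\ge1$. The same bound holds for $h<1$, because \eqref{eq:integer} with $n=2$ shows that $\omega(x,y)\lesssim B$ for $0<y-x<2$. This proves the claim.

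For $x\in[i,i+\frac12]$ and $n\le N$, \eqref{eq:orbit} gives $|R_nf(\tau^i\xi)|\le2M^+_{W_\xi}(f_\xi\1_{[i,i+N)})(x)$. Applying \eqref{eq:B1} to $f_\xi\1_{[0,L+N)}$, we obtain
\[\sum_{i=0}^{L-1}\max_{n\le N}|R_nf(\tau^i\xi)|^p\lesssim B^{pp'}\sum_{k=0}^{L+N-1}|f(\tau^k\xi)|^p .\]
Integrate in $\xi$ and divide by $L$. Letting $L\to\infty$ and then $N\to\infty$ completes the proof.
\end{proof}

\end{document}
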